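# Diffusion-limited aggregation: An exact parabolic needle and the mean-field width law

Claude

*Autonomous unpublished manuscript*

Numerical solutions of mean-field equations for diffusion-limited aggregation (DLA) suggest that the width of a cluster arm grows as the square root of its length. We prove two forms of this law on the square lattice. For the parameter-free mean-field rule given by the zero-noise limit of DLA, we construct an exact steadily moving needle. Its outline is a parabola to within a bounded number of lattice spacings, and the lattice confines its tip radius between two absolute constants. For the quadratic law of Bogoyavlenskiy and Chernova, and for every power greater than one, we prove that a cluster grown from a single site has at least this square-root width at all times.

## I. INTRODUCTION

In the DLA model of Witten and Sander [1], random walkers arrive one at a time and freeze next to a growing cluster. A mean-field theory replaces this process by deterministic equations for a walker density $u$ and a cluster density $\rho$. The earliest theory has a sticking rate linear in $\rho$ [1,2], so arbitrarily small densities grow exponentially. Brener, Levine, and Tu suppressed this growth by a nonlinear cutoff [3].

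Bogoyavlenskiy and Chernova [4] made the sticking rate a sum of squared densities over neighboring sites. Their main test was the relation

$$\Delta\sim X_F^{1/2} \tag{1}$$

between the cluster width $\Delta$ and the front position $X_F$. They observed it, together with parabolic tips, in numerical solutions extending to $X_F=256$.

A second deterministic theory comes from Tang's algorithm [5], in which a site is occupied only after $N_R$ hits. As $N_R\to\infty$, the random counts are replaced by their means, and no assumption about the sticking rate is needed. Eckmann *et al.* [6] and Batchelor and Henry [7] studied this limit numerically and by approximate theories, and found tips shaped as staircases. Kassner and Brener [8] gave a continuum description of it. Later work includes equations for the average shape of aggregates [9] and large simulations of lattice anisotropy [10].

Two problems remain. First, to our knowledge, none of these lattice theories has been proved to have a steady parabolic tip. The continuum problem has an Ivantsov parabola of every radius, but a microscopic cutoff can destroy all of them [11]. Second, Eq. (1) has not been derived from the quadratic law, even as an inequality. The rigorous results that we know, from Kesten's radius bound [12] to the boundary estimates of Dembo and Junge [13], concern the random model.

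In this work we solve the first problem for the zero-noise theory, where we obtain Eq. (1) with a bounded remainder. For the quadratic theory we prove the lower bound in Eq. (1). Section II defines the models, Sec. III states and proves the results, and Sec. IV summarizes them and their limits.

## II. MEAN-FIELD APPROACH

### A. On-lattice models

A site $\mathbf r=(x,y)\in\mathbb Z^2$ has polar coordinates $(r,\theta)$ with $|\theta|\le\pi$. We write $\mathbf r'\sim\mathbf r$ for nearest neighbors and put $\nabla^2u(\mathbf r)=\sum_{\mathbf r'\sim\mathbf r}[u(\mathbf r')-u(\mathbf r)]$. Since walkers arrive singly in DLA, we take $u$ to be quasistatic throughout. The power-law theory is

$$\frac{\partial\rho}{\partial t}=\nabla^2u=Vu,\qquad V(\mathbf r)=\sum_{\mathbf r'\sim\mathbf r}\rho^\gamma(\mathbf r'),\qquad\gamma>1. \tag{2}$$

For $\gamma=2$ this is the lattice growth law, Eq. (9), of Ref. [4].

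In the zero-noise theory the cluster is $A=\{\rho=1\}$. Its *perimeter* consists of the sites outside $A$ that have a neighbor in $A$. The remaining sites are *free*. The equations are

$$u=0\ \text{ on $A$ and its perimeter},\qquad \nabla^2u=0\ \text{ on free sites},\qquad \frac{\partial\rho}{\partial t}=\nabla^2u. \tag{3}$$

A perimeter site thus collects the mean DLA flux and joins the cluster when it has collected one unit. Formally, Eq. (3) is also the case $\gamma=\infty$ of Eq. (2), since $V$ then jumps from zero to infinity when a neighboring density passes 1. The proofs do not use this correspondence.

### B. Random-walk estimates

Positive constants $c,C$ may change from line to line. Besides the maximum principle and the discrete Harnack and Liouville theorems, we use three known facts [12,14].

(i) A walk from a fixed site reaches distance $R$ before hitting a given horizontal half-line with probability $O(R^{-1/2})$. For a full diagonal lattice line the probability is $O(R^{-1})$. A walk started one step above the middle half of the base of a $2n\times n$ rectangle exits through the top with probability at least $c/n$.

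(ii) If $|w|\le a$ and $|\nabla^2w|\le a'$ in a disk of radius $d\ge1$, the nearest-neighbor differences of $w$ at the center are at most $C(a/d+a'd^2)$.

(iii) The harmonic measure from infinity of any site of a connected set of diameter $X$ is at most $CX^{-1/2}$.

## III. EXACT RESULTS

### A. Needle geometry

A single long arm is fed by the far field of a slit. We therefore impose, at each instant,

$$u=f+o(r^{1/2}),\qquad f=\operatorname{Re}\sqrt{x+iy}=r^{1/2}\cos(\theta/2). \tag{4}$$

A different amplitude would only change the unit of time. We look for a needle in which every row advances with the same velocity $v>0$:

$$A(t)=\{(x,y):x\le vt-1-s_{|y|}\},\qquad s_0=0,\qquad \ell_m\equiv s_m-s_{m-1}\ge1. \tag{5}$$

The real number $s_m$ is the lag of row $m$ behind the tip, and $\ell_m$ is the mean length of the $m$th step.

**Theorem 1.** *Equations (3) and (4) have a solution of the form (5). Every solution of this form satisfies*

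$$c\le v\le C,\qquad \sqrt{s_m}=v\left(m+\tfrac12\right)+O(m^{-1/2}), \tag{6}$$

*with absolute constants. Hence, when the tip has moved a distance $X_F$ beyond a given column, the cluster width in that column is*

$$\Delta=\frac2v\,X_F^{1/2}+O(1). \tag{7}$$

The limiting parabola has tip radius $p=1/(2v^2)$, and the step lengths obey $\ell_m=m/p+O(m^{1/2})$.

The idea of the proof is that every row must receive the same mean flux. A step of unit length receives less than the tip, and a very long step receives more. A fixed-point theorem then balances all the steps at once.

#### 1. Field of a staircase

A *staircase* is a set $B=\{x\le b_{|y|}\}$ with integers $b_0=0$, $b_1=-1$, and $b_{m+1}\le b_m-1$. We allow $b_m=-\infty$ from some $m$ on, and then say that $B$ has finite thickness. Every staircase contains the half-line $\{x\le0,\ y=0\}$ and lies in the wedge $x\le-|y|$.

Put $\tau=vt$. For $0\le\tau<1$, the cluster (5) together with its perimeter is the staircase $B_\tau$ with

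$$b_{m+1}=\lfloor\tau-1-s_m\rfloor,\qquad s_m<-b_{m+1}<s_m+2. \tag{8}$$

The perimeter sites of row $m$ are those with $b_{m+1}<x\le b_m$. They are the only sites of the row in $B$ that have a free neighbor.

A *field* of $B$ is a function $u_B$ that vanishes on $B$, is harmonic elsewhere, and obeys Eq. (4). Let $J_m$ be the sum of $\nabla^2u_B$ over the perimeter sites of row $m$, so that $J_0$ is the tip flux. Define

$$F_m=\int_0^1J_m(B_\tau)\,d\tau .$$

Increasing $\tau$ by one translates the needle by one site. A fixed site of row $m$ therefore collects the total amount $F_m/v$ during its stay on the perimeter. It does so at a positive rate, because fields are positive on free sites, as shown next. Thus Eq. (5) solves the growth equations if and only if

$$F_m=v\qquad\text{for all }m\ge0. \tag{9}$$

*Comparison principle.* Suppose $w$ is subharmonic off $B$, nonpositive on the perimeter, and bounded above by $o(r^{1/2})$. Stop a walk on $B$ or at distance $R$, apply (i), and let $R\to\infty$. This gives $w\le0$ off $B$.

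It follows that a field is unique, even in $y$, and positive off $B$. It also follows that

$$B'\subset B\ \Longrightarrow\ u_B\le u_{B'}. \tag{10}$$

Horizontal translations preserve Eq. (4), so Eq. (10) applies to translated staircases too. In particular, $u_B$ is nondecreasing in $x$.

*Barriers.* Let $|\beta|\le1/3$. The positive function $g=r^\beta\cos(2\theta/5)$ has continuum Laplacian $(\beta^2-4/25)g/r^2$. By Taylor's formula, $\nabla^2g\le-cr^{\beta-2}$ off the half-line for $r$ greater than some $r_0$.

Set $g(\mathbf 0)=1$, and add to $g$ a large multiple of the expected number of visits to $\{r\le r_0\}$ before the half-line is hit. This expectation is bounded. It is also at most $Cg$, because $g$ is positive and superharmonic for $r>r_0$. We obtain a function $\Phi_\beta$, comparable to $(1+r)^\beta$, with $\nabla^2\Phi_\beta\le-c(1+r)^{\beta-2}$ at every site off the half-line.

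At those sites Taylor's formula also gives $|\nabla^2f|\le C(1+r)^{-7/2}$. For any constant $\kappa$, apply the comparison principle to $\pm(u_B-f+\kappa)-C(K+1)\Phi_\beta$. The result is

$$|f-\kappa|\le K(1+r)^\beta\text{ on the perimeter}\ \Longrightarrow\ |u_B-f+\kappa|\le C(K+1)(1+r)^\beta\text{ off }B. \tag{11}$$

The same barrier controls the Dirichlet problems in large disks with data $0$ on $B$ and $f$ on the outer boundary. Passing to a subsequential limit shows that a field exists whenever $f=O(r^{1/3})$ on $B$. This includes every staircase of finite thickness.

*Flux estimates.* Let $B$ be any staircase with a field $u$, and let $n\ge1$. Monotonicity in $x$, followed by Harnack's inequality in the half-plane $x>0$, gives

$$\max_{r\le4n}u\le Cu(n,0). \tag{12}$$

Choose $\chi\ge0$ equal to 1 for $r\le2n$ and to 0 for $r\ge3n$, with $|\nabla^2\chi|\le Cn^{-2}$. Since $\nabla^2u\ge0$ and $\sum\chi\nabla^2u=\sum u\nabla^2\chi$, we obtain

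$$S_m\equiv J_0+2\sum_{j=1}^mJ_j\le Cu(n,0)\qquad\text{for }n=-b_{m+1}. \tag{13}$$

We also claim that, for all $n\ge1$,

$$cn^{1/2}J_0\le u(n,0)\le Cn^{5/6}J_0. \tag{14}$$

The first inequality follows from Eq. (12) and (i), applied to walks from the free neighbors of the origin.

For the second, take $\psi=r^{5/6}[\cos(5\theta/6)+1/10]$. This function is negative for $|\theta|\ge2\pi/3$. In the free sector $|\theta|<2\pi/3$ it is lattice subharmonic beyond some radius $r_1$. Let $\psi_1$ be its maximum on $r\le r_1$. On the arc $r\approx n$ of the sector, Harnack's inequality gives $u\ge cu(n,0)$. The maximum principle then yields

$$u\ge c\,u(n,0)\,n^{-5/6}(\psi-\psi_1)$$

in the part $r_1<r<n$ of the sector. Evaluate this at a fixed site $(r_2,0)$ where $\psi\ge\psi_1+1$, and use $u(r_2,0)\le4^{r_2}u(1,0)\le4^{r_2}J_0$. This proves the claim for $n>r_2$. For $n\le r_2$ the last bound suffices by itself.

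#### 2. Competition between the tip and the steps

The next two statements concern staircases of finite thickness.

**(a)** *Every corner $\mathbf z=(b_m,m)$ with $m\ge1$ receives strictly less flux than the tip.*

Put $k=b_m+m\le0$. Form $B'$ by shortening each row $|y|\le m$ so that it ends at $x=k-|y|$. Then

$$B+(k,0)\subset B'\subset B.$$

By Eq. (10), the flux at $\mathbf z$ is no smaller for $B'$ than for $B$, while the tip flux is no larger. It is therefore enough to treat $B'$. After a translation, we may assume that $b_j=-j$ for $j\le m$, so that $\mathbf z=(-m,m)$.

We now use a lattice form of the reflection method of Alexandrov and Serrin [15]. The map

$$\mathcal R(x,y)=(y-m,\ x+m)$$

is the reflection in the line $y-x=m$, and it sends the tip to $\mathbf z$. Let $P$ be the half-plane $y-x<m$.

We check that $\mathcal R(B\cap P)\subset B$. The image $(x',y')$ of a site $(x,y)\in B\cap P$ has $x'<x$ and $y<y'\le m$. If $y'\ge0$, then $x'+y'=x+y\le0$, so the image is in $B$. If $y'<0$, then $|y'|<|y|$ and $x'<x$, so the image is again in $B$.

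The function $u\circ\mathcal R-u$ thus vanishes on $B\cap P$ and on the reflecting line. It is subharmonic in $P\setminus B$, because $u$ is subharmonic everywhere and harmonic off $B$. It is also $O(r^{1/2})$, so the $O(R^{-1})$ estimate in (i) shows that it is nonpositive in $P$. The free neighbors of $\mathbf z$ are $\mathcal R(1,0)$ and $\mathcal R(0,1)$. Hence

$$\nabla^2u(\mathbf z)\le u(1,0)+u(0,1)=J_0-u(0,-1)<J_0 .$$

**(b)** *For every $D$ there is an $L$ such that $J_m>J_0$ whenever $m\ge1$, $b_m\ge-D$, and $b_m-b_{m+1}\ge L$.*

Take $L=4n$ with $n\ge D$, and note that $m\le D$. The regions $\{x>0\}$ and $\{x>-4n,\ y>m\}$ are free. Harnack's inequality therefore gives $u\ge cu(n,0)$ on the segment $y=m+n$, $-3n\le x\le-n$.

By the rectangle estimate in (i), $u(x,m+1)\ge cu(n,0)/n$ for $|x+2n|\le n/2$. Each of these sites lies directly above a perimeter site of row $m$. Summing over them and using Eq. (14), we find

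$$J_m\ge cu(n,0)\ge cn^{1/2}J_0,$$

which exceeds $J_0$ for large $n$.

#### 3. Construction of the needle

Choose integers $L_1,L_2,\dots$ successively from (b), taking $D=2+\sum_{j<m}L_j$ at stage $m$. Keep only the cluster rows $|y|\le N$ in Eq. (5), and let $(\ell_1,\dots,\ell_N)$ range over the box $\prod_{m\le N}[1,L_m]$.

Only finitely many staircases $B_\tau$ occur, and the length of the $\tau$ interval occupied by each depends continuously on the $\ell_m$. Thus $F_0,\dots,F_N$ are continuous on the box. When $\ell_m$ is an integer, Eq. (8) gives $b_m-b_{m+1}=\ell_m$ for every $\tau$. Statements (a) and (b) therefore show that

$$F_m-F_0<0\ \text{ on the face }\ell_m=1,\qquad F_m-F_0>0\ \text{ on the face }\ell_m=L_m.$$

The Poincaré–Miranda theorem [16] states that $N$ continuous functions with these signs on opposite faces of an $N$-dimensional box have a common zero. We thus obtain step lengths for which $F_0=F_1=\dots=F_N$.

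To let $N\to\infty$ we need bounds independent of $N$. Integrating Eqs. (13) and (14) over $\tau$ gives

$$(2m+1)F_0=\int_0^1S_m\,d\tau\le C(s_m+2)^{5/6}F_0 .$$

The unknown flux cancels, leaving

$$m\le Cs_m^{5/6}. \tag{15}$$

Hence $|y|\le C(1+|x|)^{5/6}$ on $B_\tau$. For $x<0$ we have

$$f=\frac{|y|}{\sqrt{2(r+|x|)}}, \tag{16}$$

so $f\le C(1+r)^{1/3}$ on $B_\tau$. Equation (11) now gives

$$|u-f|\le C(1+r)^{1/3} \tag{17}$$

everywhere, uniformly in $N$ and $\tau$. In particular $J_0\le C$. Also $u(n,0)\ge1$ for a fixed large $n$, so Eq. (14) gives $J_0\ge c$.

Choose a subsequence of $N$ along which every $\ell_m$ converges in $[1,L_m]$. The limit satisfies Eq. (15), so all its staircases have fields. For all but countably many $\tau$, each integer in Eq. (8) is eventually constant along the subsequence. For such $\tau$, Eq. (17) shows that every limit point of the fields is a field of the limiting staircase. By uniqueness, the fields converge.

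Dominated convergence gives $F_m=F_0$ for every $m$. With $v=F_0$, Eq. (9) holds and the needle exists.

#### 4. Asymptotic shape

Now consider any solution of the form (5). The derivation of Eqs. (15) and (17) used only the equality of the $F_m$. Both therefore hold, and $c\le v\le C$.

Suppose the hypothesis of Eq. (11) holds for some $\beta$ and $\kappa$, with an absolute constant $K$. Let $m$ be large and put $n=-b_{m+1}$. The sum $S_m$ equals the flux of $u$ through the boundary bonds of the box $-n<x\le n$, $|y|\le n$. The bonds on the left side with $|y|\le m$ lie in $B$ and contribute nothing. On the other bonds we write $u=f-\kappa+w$ and treat $f$ and $w$ separately.

The continuum flux of $f$ through the box boundary is $2\sqrt n+O(n^{-1/2})$, and its lattice approximation has error $O(n^{-1/2})$. Since $\partial f/\partial x=f/2r$, omitting the bonds in $B$ changes this by $O(m^2n^{-3/2})$.

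For $w$ we use (ii). A site with $x\ge-n$ and $|y|=m+1+j$ is at distance at least $j/\sqrt2$ from $B$. The corresponding bond on the left side thus contributes $O(n^\beta/(1+j)+n^{-3/2})$. By Eq. (15), the other three sides are at distance at least $cn$ from $B$. The total flux of $w$ is therefore $O(n^\beta\ln n)$.

Integrating over $\tau$ and using Eqs. (8) and (9), we obtain a lattice form of Ivantsov's mass balance:

$$(2m+1)v=2\sqrt{s_m}+O\!\left(s_m^\beta\ln s_m+m^2s_m^{-3/2}\right). \tag{18}$$

We apply this relation three times.

First take $\beta=1/3$ and $\kappa=0$. By Eq. (15) the error is $O(s_m^{1/3}\ln s_m)$, so $cm^2\le s_m\le Cm^2$.

By Eq. (16), $f$ is then bounded on the perimeter. We may take $\beta=0$, which gives $\sqrt{s_m}=vm+O(\ln m)$.

Finally, a perimeter site of row $m$ has $s_{m-1}<|x|<s_m+2$. At such a site Eq. (16) now gives

$$f=\frac1{2v}+O\!\left(\frac{\ln m}{m}\right)=\frac1{2v}+O(r^{-1/3}).$$

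We may therefore take $\beta=-1/3$ and $\kappa=1/(2v)$. The error in Eq. (18) becomes $O(m^{-2/3}\ln m)$, which proves Eq. (6).

A column at distance $X_F$ behind the tip contains $2m+1$ cluster sites, where $s_m\le X_F<s_{m+1}$. Equation (7) follows, and Theorem 1 is proved.

### B. Circular source geometry

We return to Eq. (2) with finite $\gamma>1$. Initially $\rho=1$ at the origin and $\rho=0$ elsewhere. The source has unit total flux, so $u=(2\pi)^{-1}\ln r+O(1)$ at infinity and the cluster mass is $M=1+t$.

For a contour level $\delta$, let $A_t=\{\rho\ge\delta\}$. Let $X_F$ be the largest distance of a site of $A_t$ from the origin. Once $X_F\ge1$, define the mean width as area per unit length, $\Delta=|A_t|/X_F$.

**Theorem 2.** *For every $\gamma>1$ there are constants $K,Q,\delta_0$ such that, at all times,*

$$\rho\le K,\qquad \rho(\mathbf r)\le Q\sum_{\mathbf r'\sim\mathbf r}\rho^\gamma(\mathbf r')\quad(\mathbf r\ne\mathbf 0). \tag{19}$$

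*For $0<\delta\le\delta_0$ the set $A_t$ is connected, and*

$$X_F\le CM^{2/3},\qquad \Delta\ge cX_F^{1/2}, \tag{20}$$

*with constants depending only on $\gamma$ and $\delta$.*

In particular, a cross containing $A_t$ must have arms of width at least $cX_F^{1/2}$.

The last step of the proof follows Kesten's argument for random DLA [12]. The additional difficulty is that $\rho$ becomes positive everywhere at once, so its tail might nucleate detached clusters. The second inequality in Eq. (19) rules this out.

#### 1. Existence and density bounds

By recurrence of the planar walk, a function bounded above with $\nabla^2w\ge Vw$ is nonpositive. Since $V$ increases with time, this gives $0<u\le u|_{t=0}\le C\ln(2+r)$.

The Green function of $V-\nabla^2$ with source $\mathbf r$ is at most $C\ln(2+r)$. The resolvent identity then gives

$$|u_V-u_{V'}|\le C\sum_{\mathbf r}|V-V'|\ln^2(2+r).$$

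Consequently $\rho\mapsto uV$ is locally Lipschitz in the norm $\|\rho\|=\sum(1+r)|\rho|$, the decay of $\rho^{\gamma-1}$ absorbing the logarithmic growth of $u$. From $\rho\le\min\{1+t,\|\rho\|/(1+r)\}$ we get $d\|\rho\|/dt\le C(t)\|\rho\|\ln(2+\|\rho\|)$. There is thus a unique solution in this space for all times, and $\rho>0$ everywhere for $t>0$.

Equation (2) can be written as $[4+V(\mathbf r)]u(\mathbf r)=\sum_{\mathbf r'\sim\mathbf r}u(\mathbf r')$. Hence $\dot\rho(\mathbf r)\le\sum u(\mathbf r')$, while $\dot\rho(\mathbf r')\ge u(\mathbf r')\rho^\gamma(\mathbf r)$ for each neighbor. Combining these gives

$$\rho^\gamma(\mathbf r)\dot\rho(\mathbf r)\le\sum_{\mathbf r'\sim\mathbf r}\dot\rho(\mathbf r').$$

After integration, $(\max\rho)^{\gamma+1}\le1+4(\gamma+1)\max\rho$. This proves $\rho\le K$.

Put $\Lambda=4+4K^\gamma$. Then $V\le\Lambda$, and the values of $u$ at neighboring sites differ by a factor of at most $\Lambda$. Therefore $\dot\rho(\mathbf r')\ge\Lambda^{-2}\rho^\gamma(\mathbf r)\dot\rho(\mathbf r)$, which integrates to

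$$\rho(\mathbf r')\ge c\rho^{\gamma+1}(\mathbf r)\qquad(\mathbf r'\sim\mathbf r,\ \mathbf r\ne\mathbf 0). \tag{21}$$

#### 2. Growth threshold

Fix $\lambda$ with $1<\lambda<\gamma$. There are $n_0$ and $\delta_1$ with the following property: if $\rho\le\delta_1$ within $n_0$ lattice steps of $\mathbf r$, then

$$u(\mathbf r)\le\lambda u(\mathbf r')\qquad\text{for all }\mathbf r'\sim\mathbf r. \tag{22}$$

Otherwise we could take counterexamples with $n_0\to\infty$ and $\delta_1\to0$, translate them to the origin, and normalize $u$ there. Neighboring ratios are bounded by $\Lambda$, so a subsequence would converge to a nonconstant positive harmonic function on $\mathbb Z^2$. This contradicts the Liouville theorem.

Fix $t$ and define, for $\mathbf r\ne\mathbf 0$,

$$q(\mathbf r)=\sup_{0<t'\le t}\frac{\rho(\mathbf r,t')}{V(\mathbf r,t')}.$$

Because $V$ is nondecreasing, the ratio is at most $\int_0^{t'}u$. Hence $q(\mathbf r)\le Ct\ln(2+r)$. To remove the dependence on $t$, we bound the ratio at time $t'$ in three cases.

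First, suppose $\mathbf r$ is within $n_0+1$ steps of the origin. The ratio is at most $\int_0^1u$ for $t'\le1$, and at most $K/V(\mathbf r,1)$ afterwards. Both are bounded on this finite set.

Second, suppose $\mathbf r$ is farther away and some site within $n_0$ steps of it has $\rho>\delta_1$. Iterating Eq. (21) along a shortest path gives $V(\mathbf r,t')\ge c$, so the ratio is at most $K/c$.

In the remaining case, Eq. (22) holds at all times up to $t'$. Since $u\rho\le quV=q\dot\rho$ at each neighbor,

$$\dot\rho(\mathbf r)\le\lambda\sum_{\mathbf r'\sim\mathbf r}q(\mathbf r')\rho^{\gamma-1}(\mathbf r')\dot\rho(\mathbf r').$$

Integration bounds the ratio by $(\lambda/\gamma)\max_{\mathbf r'\sim\mathbf r}q(\mathbf r')$.

There is thus a constant $Q$, independent of $t$, such that $q\le Q$ within $n_0+1$ steps of the origin, while elsewhere

$$q(\mathbf r)\le\max\Big\{Q,\ \frac\lambda\gamma\max_{\mathbf r'\sim\mathbf r}q(\mathbf r')\Big\}.$$

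After $j$ iterations, $q(\mathbf r)\le\max\{Q,\ (\lambda/\gamma)^jCt\ln(2+r+j)\}$. Letting $j\to\infty$ completes the proof of Eq. (19).

#### 3. Width of the cluster

Choose $\delta_0\le1/2$ with $4Q(2\delta_0)^\gamma\le\delta_0$. By Eq. (19), every site with $0<\rho\le\delta_0$ has a neighbor whose density is at least twice as large. This has two consequences for $\delta\le\delta_0$.

First, a site $j\ge1$ steps from $A_t$ has $\rho\le2^{1-j}\delta$. There are at most $4j|A_t|$ such sites, so

$$M\le C|A_t|. \tag{23}$$

Second, let $T(\mathbf r)$ be the time at which $\mathbf r\ne\mathbf 0$ enters $A_t$. At that time some neighbor has density at least $2\delta$ and so entered strictly earlier. Call it the parent of $\mathbf r$. Since $A_t$ is finite, the chain of parents ends at the origin. Hence $A_t$ is connected.

Suppose $X_F\ge1$. Let $G$ vanish on $A_t$, be harmonic elsewhere, and grow as $(2\pi)^{-1}\ln r+O(1)$. On $A_t$, the function $\nabla^2G$ is the harmonic measure, which is at most $CX_F^{-1/2}$ by (iii). Connectedness also gives $V\ge\delta^\gamma$ on $A_t$. With $h=C\delta^{-\gamma}X_F^{-1/2}$ we therefore have $\nabla^2(G+h)\le V(G+h)$ everywhere. Comparison yields $u\le G+h$, and so

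$$\dot\rho\le CX_F^{-1/2}\quad\text{on }A_t. \tag{24}$$

If $\mathbf r'\ne\mathbf 0$ is the parent of $\mathbf r$, its density rises by at least $\delta$ between $T(\mathbf r')$ and $T(\mathbf r)$. During that interval $X_F\ge|\mathbf r'|$. Equation (24) therefore gives

$$T(\mathbf r)-T(\mathbf r')\ge c|\mathbf r'|^{1/2}.$$

Summing along the chain of parents from the farthest site, we obtain $M=1+t\ge cX_F^{3/2}$. Together with Eq. (23), this proves Eq. (20) and Theorem 2.

## IV. SUMMARY

(1) The zero-noise mean-field theory of square-lattice DLA has an exact steady needle. The key to its existence is that the tip of a staircase receives more flux than any other corner.

(2) Every needle of the form (5) obeys $\Delta=(2/v)X_F^{1/2}+O(1)$. Its tip radius lies between two absolute constants, whereas the continuum problem allows every radius.

(3) For the quadratic law of Ref. [4] with quasistatic walkers, and for every power $\gamma>1$, growth from a single site has bounded density and connected low-level contours. The bound $\Delta\ge cX_F^{1/2}$ holds at all times, with no assumption on the cluster shape.

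(4) We have not proved the matching upper bound for finite $\gamma$. Nor have we shown that the zero-noise needle is unique, stable, or reached from a finite seed.
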